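# Schauder estimates for weakly coupled systems with unbounded coefficients: a short proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addona and Lorenzi proved maximal Schauder regularity for elliptic and parabolic weakly coupled systems on $\mathbb R^d$ whose unbounded diffusion and drift coefficients vary from equation to equation. We give a short, self-contained proof, under weaker hypotheses. The estimate comes from one application of the maximum principle to a third difference of the solution. We never differentiate the equation, and we use no semigroup estimates, interpolation spaces, boundary value problems or classical Schauder theory.

## 1. Introduction

### Setting

After translating time, we work on $[0,T]\times\mathbb R^d$ with the operator
$$
(Au)_k=\operatorname{Tr}(Q^kD^2u_k)+b^k\cdot Du_k+\sum_{j=1}^m c_{kj}u_j,\qquad k=1,\dots,m .
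$$
Here $D$ denotes spatial differentiation. The matrices $Q^k$ are symmetric. All coefficients are continuous in $(t,x)$, and so are the first two spatial derivatives of $b^k$ and $c_{kj}$. The operator $A^P$ is obtained by replacing $c_{kj}$ with $|c_{kj}|$ for $j\ne k$. Put
$$
\mu_k=\min_{|\xi|=1}Q^k\xi\cdot\xi,\qquad r_k=\max_{|\xi|=1}(Db^k)\xi\cdot\xi,\qquad M_k=c_{kk}+\sum_{j\ne k}|c_{kj}| ,
$$
and $r_k^-=\max(-r_k,0)$.

Fix $\theta\in(0,1)$. Matrices carry the operator norm, $B_R(x)$ is a closed ball, and $B_R=B_R(0)$. We write $\|\cdot\|_\gamma$ for the norm of $C_b^\gamma(\mathbb R^d)$ and $[\,\cdot\,]_\theta$ for the Hölder seminorm. For vector-valued or time-dependent functions, these symbols include a supremum over components and times. The space $Y^\gamma$ consists of the continuous functions on $[0,T]\times\mathbb R^d$ with $\|u\|_\gamma<\infty$; it is called $C_b^{0,\gamma}$ in [1]. A *classical solution* is continuous up to $t=0$ and of class $C^{1,2}$ for $t>0$.

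We assume that there are constants $\mu_0,L>0$ and $M\in\mathbb R$ such that, for all $k,t,x$:

- **(H1)** $\mu_k\ge\mu_0$, $\ M_k\le M$ and $r_k\le L\mu_k$.
- **(H2)** $[Q^k(t,\cdot)]_{\theta;B_1(x)}\le L\mu_k(t,x)$.
- **(H3)** With $w_k=\mu_k+r_k^-+(M-M_k)$,
$$\|D^2b^k(t,\cdot)\|_{C^\theta(B_1(x))}+\sum_j\|Dc_{kj}(t,\cdot)\|_{C^{1+\theta}(B_1(x))}\le Lw_k(t,x).$$
- **(H4)** $A^P\varphi\le\lambda_0\varphi$ for some $\lambda_0\ge0$ and some $\varphi\in C^2(\mathbb R^d;\mathbb R^m)$ whose components are positive and tend to $\infty$ as $|x|\to\infty$.

**Theorem.** *Assume (H1)–(H4).*

*(i) For every $\lambda>M$ and $f\in Y^\theta$, the system $\lambda u-A(t)u=f$ on $[0,T]\times\mathbb R^d$ has a unique solution $u\in Y^{2+\theta}$, and $\|u\|_{2+\theta}\le C\|f\|_\theta$.*

*(ii) For every $f\in C_b^{2+\theta}$ and $g\in Y^\theta$, the problem $\partial_tu=Au+g$, $u(0)=f$, has a unique bounded classical solution. It belongs to $Y^{2+\theta}$, and*
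$$\|u\|_{2+\theta}\le C(\|f\|_{2+\theta}+\|g\|_\theta).$$
*Moreover $u\in C^{\theta/2}([0,T];C^2(B_R;\mathbb R^m))$ for every $R>0$.*

*The constants $C$ depend only on $d,m,\theta,\mu_0,L,M$, and on $\lambda$ in (i) or $T$ in (ii).*

### This contains the theorem of Addona and Lorenzi

Their main theorem [1, Theorem 4.4] gives (i) and (ii) with $M=\max_k\sup M_k$. Its assumptions [1, Hypotheses 2.1 and 3.2] include $M<\infty$, $\mu_k\ge\mu_0$, (H4), and coefficients in $C^{\alpha/2,3+\alpha}_{\rm loc}$. They also give, for some $C$ and $i=1,2,3$,
$$
|D^iQ^k|\le C\mu_k,\qquad |D^ic_{kj}|\le C(1+|M_k|),\qquad r_k+C^{-1}\big(|D^2b^k|+|D^3b^k|\big)\le C\mu_k .
$$
Hence (H1) holds, and $|D^2b^k|$, $|D^3b^k|$, $|D^ic_{kj}|$ are bounded by a multiple of $w_k$.

The quantities $\mu_k$, $r_k$, $M_k$ are Lipschitz functions of $Q^k$, $Db^k$, $(c_{kj})_j$, respectively. So along every line in $\mathbb R^d$ the functions $\mu_k$ and $w_k$ are locally Lipschitz, with $|\mu_k'|\le C\mu_k$ and $|w_k'|\le Cw_k$ almost everywhere. Their values on $B_1(x)$ are therefore comparable to their values at $x$. The pointwise bounds now give (H2) and (H3) for every $\theta\in(0,1)$.

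### Earlier proofs and what is new

The only previous proof of this theorem that I know is the original one. It has four stages:

1. Construct an evolution operator, and semigroups for the frozen operators $A(t)$, from Neumann problems on balls. This uses the classical theory of parabolic systems and results of Angiuli and Lorenzi [3].
2. Estimate three derivatives of these families by a long Bernstein computation.
3. Deduce the Schauder estimates by Lunardi's interpolation method [12].
4. Prove a separate theorem on the continuity of the semigroups in the frozen time.

The scheme of derivative estimates followed by interpolation comes from the scalar theory of Lunardi [12], Bertoldi and Lorenzi [4] and Lorenzi [11]. It is also used for systems with a common diffusion [6, 2]. Krylov and Priola [10] avoid it for scalar equations, but they need bounded diffusion and uniformly locally Hölder lower-order coefficients, which grow at most linearly.

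We replace all four stages by two arguments.

- **A direct estimate (Section 3).** We compare a mixed third difference of $u$ with $|h|^{1+\beta}|z|^\beta$, where $\beta=(1+\theta)/2$. At a maximum point the diffusion, drift and potential produce good terms that dominate the three summands of $w_k$.
- **A truncation that preserves the hypotheses (Section 4).** We cut off the operator where an added viscosity dominates all the coefficients.

The hypotheses become weaker as a result. We need $Q^k\in C^\theta$ and $b^k,c_{kj}\in C^{2+\theta}$ locally in space, instead of $C^{3+\alpha}$, and only continuity in time. The irreducibility condition [1, Hypothesis 2.1(iv)] and the growth condition [1, Hypothesis 3.2(iii)] are dropped. The semigroup estimates and the results on invariant measures in [1] are neither used nor reproved.

Several ingredients are known. Brandt [5] derived interior Schauder estimates from maximum principles for finite differences. Gaining from a concave function of the distance between two points is the method of Ishii and Lions [9], which Porretta and Priola [13] used for Lipschitz estimates with unbounded coefficients. A recent three-point argument for nonlinear equations is in [8]. Lemma 3 is a form of the classical Marchaud–Zygmund description of Hölder spaces. As in [10], we deduce the elliptic result from the parabolic one.

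### Tools

Besides calculus, the Arzelà–Ascoli theorem and the heat kernel formula for smooth data, we use two textbook facts.

*Interpolation inequalities.* On $\mathbb R^d$ or on a ball, for every $\eta>0$,
$$
\|v\|_{C^2}\le\eta[D^2v]_\theta+C_\eta\|v\|_{C^0},\qquad 
\|v\|_{C^2}\le C\|v\|_{C^\theta}^{\theta/2}\|v\|_{C^{2+\theta}}^{1-\theta/2}. \tag{1}
$$
By the first inequality, $Du$ and $D^2u$ are jointly continuous when $u\in Y^{2+\theta}$.

*Method of continuity* [7, Theorem 5.2]. Let $P_0,P_1$ be bounded operators between two Banach spaces, and let $P_\tau=(1-\tau)P_0+\tau P_1$. If $\|u\|\le C\|P_\tau u\|$ for all $u$ and all $\tau\in[0,1]$, and $P_0$ is onto, then $P_1$ is onto.

## 2. Three elementary lemmas

Replacing $A$ by $A-M$ preserves the hypotheses, with $M$ replaced by $0$. In (i) this changes $\lambda$ to $\lambda-M>0$. In (ii) we pass from $u$ to $e^{-(M+1)t}u$. So **from now on $M=0$ and $\lambda>0$**, and we study
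$$
\partial_tu+\lambda u-Au=g,\qquad u(0)=f. \tag{P}
$$

**Lemma 1 (maximum principle).** *Under (H1) and (H4), every bounded classical solution of (P) satisfies*
$$\|u(t)\|_0\le e^{-\lambda t}\|f\|_0+\|g\|_0/\lambda .$$

*Proof.* For $\varepsilon>0$ let $p_k=e^{-\lambda t}\|f\|_0+\|g\|_0/\lambda+\varepsilon e^{\lambda_0t}\varphi_k$. Since $M_k\le0$,
$$\partial_tp_k+\lambda p_k-(A^Pp)_k>\|g\|_0 .$$
The set of $(t,x,k)$ with $|u_k|\ge p_k$ is compact and does not meet $t=0$. Suppose it is nonempty, and take a point of it with minimal $t$. After changing the signs of $u,f,g$ if necessary, $u_k=p_k$ at that point, and $|u_j|\le p_j$ everywhere up to that time, for all $j$.

At that point $\partial_tu_k\ge\partial_tp_k$ and $(Au)_k\le(A^Pp)_k$. Thus $g_k>\|g\|_0$, which is impossible. So the set is empty, and we let $\varepsilon\to0$. ∎

**Lemma 2 (limits).** *Let $u_n$ be classical solutions of $\partial_tu_n+\lambda u_n-A_nu_n=g_n$ with $\|u_n\|_{2+\theta}\le H$. Suppose that $g_n$ and the coefficients of $A_n$ are continuous and converge locally uniformly to $g$ and the coefficients of $A$. Then a subsequence converges locally uniformly on $[0,T]\times\mathbb R^d$ to a classical solution of $\partial_tu+\lambda u-Au=g$ with $\|u\|_{2+\theta}\le H$.*

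*Proof.* The equations bound $\partial_tu_n$ locally, so a subsequence converges locally uniformly. By (1), so do its first and second spatial derivatives. By the equations, so do its time derivatives. ∎

Write $\delta_hv(x)=v(x+h)-v(x)$, and set
$$
\beta=\frac{1+\theta}2,\qquad \omega(h,z)=|h|^{1+\beta}|z|^\beta,\qquad 
N(v)=\sup_{x;\ h,z\ne0}\frac{|\delta_z\delta_h^2v(x)|}{\omega(h,z)} .
$$
The function $\omega$ is homogeneous of degree $2+\theta$.

**Lemma 3 (third differences).** *For scalar $v\in C_b^{2+\theta}$ and $h,z\ne0$,*
$$
|\delta_z\delta_h^2v|\le[D^2v]_\theta\,\omega(h,z)\,\min\Big(\frac{|h|}{|z|},\frac{|z|}{|h|}\Big)^{1-\beta}. \tag{2}
$$
*Moreover $N(v)\le[D^2v]_\theta\le C_0N(v)$, where $C_0=1+2/(2^\theta-1)$.*

*Proof.* The formula $\delta_p\delta_qv(x)=\int_0^1\!\int_0^1D^2v(x+\sigma p+\tau q)[p,q]\,d\sigma\,d\tau$ gives
$$|\delta_z\delta_h^2v|\le[D^2v]_\theta\min\big(|h|^2|z|^\theta,\ |h|^{1+\theta}|z|\big).$$
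This is (2), and it implies $N(v)\le[D^2v]_\theta$.

For the converse we use the identity
$$\delta_{2h}^2v(x)-4\delta_h^2v(x)=\delta_h^3v(x+h)+3\delta_h^3v(x).$$
It shows that $a_i=4^i\delta^2_{2^{-i}h}v(x)$ satisfies $|a_{i-1}-a_i|\le2^{-i\theta}N(v)|h|^{2+\theta}$. Since $a_i\to D^2v(x)[h,h]$, summation gives
$$\big|\delta_h^2v(x)-D^2v(x)[h,h]\big|\le\frac{N(v)|h|^{2+\theta}}{2^\theta-1}.$$
Apply this at $x$ and at $x+z$. For every $h$ with $|h|=|z|$ we get
$$\big|(D^2v(x+z)-D^2v(x))[h,h]\big|\le C_0N(v)|z|^{2+\theta},$$
which is the claim. ∎

## 3. The a priori estimate

We say that $A$ has *bounded coefficients* if $\|Q^k\|_\theta$, $\|b^k\|_{2+\theta}$ and $\|c_{kj}\|_{2+\theta}$ are finite. The constant in the next proposition depends neither on these norms nor on $T$.

**Proposition 4.** *Let $A$ have bounded coefficients and satisfy (H1)–(H3). Every classical solution $u\in Y^{2+\theta}$ of (P) with $g\in Y^\theta$ satisfies*
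$$
\|u\|_{2+\theta}\le C(d,m,\theta,\mu_0,L,\lambda)\,\big(\|f\|_{2+\theta}+\|g\|_\theta\big). \tag{3}
$$

*Proof.* In this proof $C$ denotes constants that depend only on $d,m,\theta,\mu_0,L$. Let $\psi(x)=\sqrt{1+|x|^2}$, so that $|D\psi|\le1$ and $0\le D^2\psi\le I$. Then (H4) holds with $\varphi=(\psi,\dots,\psi)$, and Lemma 1 bounds $\|u\|_0$. Put
$$
S=\|u\|_2+[D^2f]_\theta+[g]_\theta,\qquad K=\tfrac12\sup_{t,j}N(u_j(t,\cdot))<\infty .
$$
By Lemma 3, $[D^2u]_\theta\le2C_0K$. So it suffices to prove $K\le CS$, since (1) then absorbs the term $\|u\|_2$.

Suppose that $K>C_1S$, where $C_1\ge1$ is a large constant depending only on $d,m,\theta,\mu_0,L$. The constants $C$ below do not depend on $C_1$.

**Step 1: a maximum point.** Let $W_j(t,x,h,z)=\delta_z\delta_h^2u_j(t,x)$, and consider the continuous function
$$
\Phi(t,x,h,z,j)=|W_j|-K\omega(h,z)-\varepsilon\psi(x).
$$
By the definition of $K$, there is $\kappa>0$ such that $\sup\Phi\ge\kappa$ for all small $\varepsilon>0$.

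At any point where $\Phi>0$ we have $K\omega<|W_j|\le8S$. Hence $h,z\ne0$. Also $t>0$, because $N(f_j)\le S<K$. By (2) and $[D^2u]_\theta\le2C_0K$, the ratio $|h|/|z|$ lies between $1/C$ and $C$. Therefore $\ell=2|h|+|z|$ satisfies
$$
\ell^{2+\theta}\le C\omega\le 8C/C_1 . \tag{4}
$$
We take $C_1$ so large that (4) forces
$$
\ell\le1,\qquad 3L\ell^2\le\tfrac12(1-\theta^2). \tag{5}
$$
Finally, $\varepsilon\psi(x)\le8S$ at such a point.

Thus $\{\Phi>0\}$ is bounded, and $\Phi$ attains its maximum at some $(t,x,h,z,k)$. Changing the signs of $u,f,g$ if necessary, we may assume $W_k>0$ there. At this point,
$$
|W_j|\le W_k\ \text{ for all } j,\qquad W_k>K\omega\ge\kappa . \tag{6}
$$
The last inequality holds because $W_k\le2K\omega$ gives $\Phi\le K\omega$.

**Step 2: the equation at this point.** We suppress the variable $t$. Let $Q,b,G,\mu,r,w$ be the values of $Q^k,b^k,Db^k,\mu_k,r_k,w_k$ at $x$, and evaluate $M_k$ at $x$ too. Define $E$ by
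$$
(Au)_k(y)=\operatorname{Tr}(QD^2u_k(y))+\big(b+G(y-x)\big)\cdot Du_k(y)+\sum_jc_{kj}(x)u_j(y)+E(y).
$$
The difference $\delta_z\delta_h^2$ at $x$ involves the six points $y=x+ph+qz$, with $p\in\{0,1,2\}$ and $q\in\{0,1\}$. They lie in $B_\ell(x)$, and $G(y-x)=p\,Gh+q\,Gz$. Applying this difference to the $k$-th equation of (P) therefore gives
$$
\begin{aligned}
\partial_tW_k+\lambda W_k={}&\operatorname{Tr}(QD_x^2W_k)+\big(b\cdot D_xW_k+Gh\cdot D_hW_k+Gz\cdot D_zW_k\big)\\
&+\sum_jc_{kj}(x)W_j+\delta_z\delta_h^2(E+g_k)(x).
\end{aligned}\tag{7}
$$
The left side is nonnegative, since the maximum occurs at a positive time. We estimate the four terms on the right.

*Diffusion.* Maximality in $x$ gives $Z:=D_x^2W_k-\varepsilon I\le0$. Let $e=z/|z|$ and $v=\delta_h^2u_k$, and move $(x,z)$ along the line $(x-\tau e,\ z+2\tau e)$. On this line,
$$W_k=v(x+z+\tau e)-v(x-\tau e),\qquad \omega=|h|^{1+\beta}(|z|+2\tau)^\beta .$$
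Their second derivatives at $\tau=0$ are $D_x^2W_k[e,e]$ and $-4\beta(1-\beta)\omega/|z|^2$. Since $4\beta(1-\beta)=1-\theta^2$ and $|z|\le\ell$, maximality gives
$$Z[e,e]\le-(1-\theta^2)K\omega\,\ell^{-2}.$$
From $Z\le0$ and $Q\ge\mu I$ we get $\operatorname{Tr}(QZ)\le\mu\operatorname{Tr}Z\le\mu Z[e,e]$. Thus
$$
\operatorname{Tr}(QD_x^2W_k)\le-(1-\theta^2)\mu\ell^{-2}K\omega+\varepsilon\operatorname{Tr}Q. \tag{8}
$$

*Drift.* The first-order conditions are
$$D_xW_k=\varepsilon D\psi,\qquad D_hW_k=(1+\beta)K\omega\,\frac h{|h|^2},\qquad D_zW_k=\beta K\omega\,\frac z{|z|^2}.$$
So, by (H1), the drift term is at most
$$
(2+\theta)rK\omega+\varepsilon|b|\le(3L\mu-r^-)K\omega+\varepsilon|b|. \tag{9}
$$

*Coupling.* By (6) and $M_k\le0$,
$$
\sum_jc_{kj}(x)W_j\le M_kW_k\le M_kK\omega. \tag{10}
$$

*Remainder.* For $y=x+\xi$ with $|\xi|\le\ell$,
$$
\begin{aligned}
E(y)={}&\operatorname{Tr}\big((Q^k(y)-Q)D^2u_k(y)\big)\\
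&+\big(b^k(y)-b-G\xi\big)\cdot Du_k(y)+\sum_j\big(c_{kj}(y)-c_{kj}(x)\big)u_j(y).
\end{aligned}
$$
By (H2), the first line is at most $CS\mu\ell^\theta$ in absolute value. So is $g_k(y)-g_k(x)$, because $\mu\ge\mu_0$. By Taylor's formula and (H3), the second line differs by at most $CSw\ell^{2+\theta}$ from
$$
\tfrac12D^2b^k[\xi,\xi]\cdot Du_k+\sum_j\Big((Dc_{kj}\cdot\xi)(u_j+Du_j\cdot\xi)+\tfrac12D^2c_{kj}[\xi,\xi]\,u_j\Big),
$$
where all functions are evaluated at $x$. This is a polynomial of degree at most two in $\xi$, so third differences annihilate it.

Set $\Gamma=\mu\ell^{-2}+r^--M_k$. Since $\ell\le1$, we have $\Gamma\ge w\ge\mu_0$. Using (4), we obtain
$$
|\delta_z\delta_h^2(E+g_k)(x)|\le CS(\mu\ell^\theta+w\ell^{2+\theta})\le CS\,\omega\Gamma. \tag{11}
$$

**Step 3: conclusion.** Insert (8)–(11) in (7), and use (5) to absorb the term $3L\mu$. This gives
$$
0\le-\tfrac12(1-\theta^2)K\,\omega\Gamma+CS\,\omega\Gamma+\varepsilon(\operatorname{Tr}Q+|b|).
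$$
By (6), $\omega\Gamma\ge\kappa\mu_0/K$, and this bound is independent of $\varepsilon$. The coefficients are bounded. Dividing by $\omega\Gamma$ and letting $\varepsilon\to0$, we get $K\le CS$. This contradicts $K>C_1S$ when $C_1$ is large. ∎

## 4. Existence

**Proposition 5.** *Under (H1)–(H3), for every $f\in C_b^{2+\theta}$ and $g\in Y^\theta$, problem (P) has a classical solution satisfying an estimate of the form (3).*

*Proof.* **The heat equation.** For $A=\Delta$, mollify $f$ and $g$ in space and solve by the heat kernel formula. The solutions have bounded spatial derivatives of all orders. Proposition 4 bounds them uniformly in $Y^{2+\theta}$, and Lemma 2 gives a solution for the original data.

**Bounded coefficients.** Let $X=\{u\in Y^{2+\theta}:\partial_tu\in Y^\theta\}$, a Banach space with norm $\|u\|_{2+\theta}+\|\partial_tu\|_\theta$. For $\tau\in[0,1]$ put $A_\tau=(1-\tau)\Delta+\tau A$ and
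$$P_\tau:X\to Y^\theta\times C_b^{2+\theta},\qquad P_\tau u=(\partial_tu+\lambda u-A_\tau u,\ u(0)).$$
Since the coefficients are bounded, the $P_\tau$ are bounded operators, and the $A_\tau$ satisfy (H1)–(H3) with $M=0$ and constants independent of $\tau$. Proposition 4 and the equation give $\|u\|_X\le C'\|P_\tau u\|$ uniformly in $\tau$. We have just seen that $P_0$ is onto. Hence so is $P_1$, and Proposition 4 gives (3).

**The general case.** Here again $C$ depends only on $d,m,\theta,\mu_0,L$. By (H2) and (H3), the functions $Q^k$, $Db^k$ and $c_{kj}$ oscillate by at most $Cw_k(t,x)$ on $B_1(x)$. Hence $w_k(t,y)\le Cw_k(t,x)$ for $|y-x|\le1$, and by iteration
$$w_k(t,x)\le C^{|x|+1}w_k(t,0).$$
Insert this in (H2) and (H3), and sum the increments of the coefficients from the origin. We find $a>0$, depending only on $d,m,\theta,\mu_0,L$, such that for all large $n$ and all $t,k,j$,
$$
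\|Q^k\|_{C^\theta(B_{n+2})}+\|b^k\|_{C^{2+\theta}(B_{n+2})}+\|c_{kj}\|_{C^{2+\theta}(B_{n+2})}\le e^{an}. \tag{12}
$$
Choose smooth cutoffs $0\le\chi_n\le1$, equal to $1$ on $B_{n+1}$ and supported in $B_{n+2}$, with $\|\chi_n\|_3\le C$. Define
$$
A_n=\chi_nA+\nu_n\Delta,\qquad \nu_n(x)=\exp\big((a+1)\min(|x|,n)-n\big).
$$
Each $A_n$ has bounded coefficients. They converge locally uniformly to those of $A$, since $\nu_n(x)\le e^{(a+1)|x|-n}$.

We check that for large $n$ the operator $A_n$ satisfies (H1)–(H3), with $M=0$, the same $\mu_0$, and $L$ replaced by $C$. The quantity $M_k$ becomes $\chi_nM_k\le0$. Since $\log\nu_n$ is $(a+1)$-Lipschitz, $[\nu_n]_{\theta;B_1(x)}\le C\nu_n(x)$. The remaining bounds follow from two cases.

- If $|x|\le n$, then $A_n=A+\nu_n\Delta$ on $B_1(x)$. The drift and the potential are unchanged there, while $\mu_k(t,x)$ and $w_k(t,x)$ increase by $\nu_n(x)$.
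- If $|x|\ge n$, the new $\mu_k(t,x)$ and $w_k(t,x)$ are at least $\nu_n(x)=e^{an}$. By (12), the norms $\|\chi_nQ^k\|_\theta$, $\|\chi_nb^k\|_{2+\theta}$ and $\|\chi_nc_{kj}\|_{2+\theta}$ are at most $Ce^{an}$.

So the problems (P) for $A_n$ have solutions satisfying (3) with a constant independent of $n$. Lemma 2 completes the proof. ∎

## 5. Proof of the theorem

**Part (ii).** Proposition 5 gives existence and the estimate, and Lemma 1 gives uniqueness. By the equation, $\partial_tu(t)$ is bounded in $C^\theta(B_R)$ uniformly in $t$. Hence $\|u(t)-u(t')\|_{C^\theta(B_R)}\le C_R|t-t'|$. The second inequality in (1) then gives
$$\|u(t)-u(t')\|_{C^2(B_R)}\le C_R'|t-t'|^{\theta/2}.$$

**Part (i).** Fix $t$. The autonomous operator $A(t)$ satisfies (H1)–(H4), with the same constants, on every interval of a new time variable $\tau$.

*Uniqueness.* A bounded $C^2$ solution of $\lambda v-A(t)v=0$ is a stationary solution of (P) with $g=0$. Lemma 1 gives $\|v\|_0\le e^{-\lambda\tau}\|v\|_0$, so $v=0$.

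*Existence.* By Proposition 5 and Lemma 1, the problem
$$\partial_\tau v+\lambda v-A(t)v=f(t,\cdot),\qquad v(0)=0,$$
has a solution for all $\tau\ge0$. The constant in (3) does not depend on the length of the time interval, so $\|v(\tau)\|_{2+\theta}\le C\|f\|_\theta$ for all $\tau$. For $\sigma\ge0$, Lemma 1 applied to $v(\cdot+\sigma)-v$ and to $v$ gives
$$\|v(\tau+\sigma)-v(\tau)\|_0\le e^{-\lambda\tau}\|v(\sigma)\|_0\le e^{-\lambda\tau}\|f\|_0/\lambda .$$
Thus $v(\tau)$ converges uniformly as $\tau\to\infty$ to a function that we call $u(t,\cdot)$. Lemma 2, applied to $v(n+\cdot)$ on $[0,1]$, shows that
$$\lambda u(t,\cdot)-A(t)u(t,\cdot)=f(t,\cdot),\qquad\|u(t,\cdot)\|_{2+\theta}\le C\|f\|_\theta .$$

*Continuity in $t$.* Let $t_n\to t$, and apply Lemma 2 to the stationary solutions $u(t_n,\cdot)$, with $A_n=A(t_n)$ and $g_n=f(t_n,\cdot)$. Every subsequence has a further subsequence that converges locally uniformly to a bounded solution of the elliptic system at time $t$. By uniqueness, that limit is $u(t,\cdot)$. Hence $u$ is continuous, and $u\in Y^{2+\theta}$. ∎
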